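\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\Sr}{\mathcal S_r}

\begin{document}
\title[Lattice points on determinant surfaces]{Lattice points on determinant surfaces and the largest entry of a matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the asymptotic formula of Ganguly and Guria for the number of integer solutions of $ad-bc=r$ in the box $[-X,X]^4$. It rests on an identity: for $n>|r|>0$, the number of solutions with $\max(|a|,|b|,|c|,|d|)=n$ is exactly $32$ times the number of solutions of $bc\equiv -r \pmod n$. The only result quoted is Mertens' estimate for the sum of Euler's function. A separate short argument gives an error term that is uniform in $r$ and at least as strong as the known ones.
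\end{abstract}

\maketitle

\section{Introduction}

Counting integer matrices of given determinant in a growing region is a hyperbolic relative of the Gauss circle problem. For Euclidean balls it is treated by harmonic analysis. Selberg showed that a ball of radius $X$ about the origin contains $6X^2+O(X^{4/3})$ elements of $SL(2,\Z)$ (see \cite[Cor.~15.12]{IK}), and Duke, Rudnick and Sarnak \cite{DRS} obtained an asymptotic formula for matrices of any size and any fixed non-zero determinant.

This note concerns boxes. For an integer $r\neq0$, put
\[
\Sr(X)=\#\{(a,b,c,d)\in\Z^4 : ad-bc=r,\ \ |a|,|b|,|c|,|d|\le X\}.
\]
Using the Kuznetsov formula, stationary phase and spectral large sieve inequalities, Ganguly and Guria \cite[Thm.~1.1]{GG} proved that
\begin{equation}\label{GG}
\Sr(X)=\frac{16}{\zeta(2)}\frac{\sigma(|r|)}{|r|}X^2+O_\ve\big(|r|^\theta X^{3/2+\ve}\big)\qquad\text{for } r=O(X^{1/3}),
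\end{equation}
where $\theta\ge0$ is any admissible exponent towards the Ramanujan conjecture. Afifurrahman \cite{Af} obtained the error term $O_\ve(X^\ve(X^{5/3}+|r|))$ from results on modular hyperbolas. The simplest proofs of \eqref{GG} known to us are two elementary ones, found independently by Chapman and Mudgal \cite{CM} and by Dhanda, Haynes and Prasala \cite{DHP}. Their error terms are, respectively,
\begin{equation}\label{known}
O_\ve\big(X^\ve(X+|r|)\big)\qquad\text{and}\qquad O_\ve\big(\tau(|r|)X\log X+|r|X^\ve\big).
\end{equation}
Our purpose is to give a simpler proof, in the following form.

\begin{theorem}\label{main}
For every integer $r\ne0$ and every real $X\ge2$,
\[
\Sr(X)=\frac{16}{\zeta(2)}\frac{\sigma(|r|)}{|r|}X^2+O\big(\tau(|r|)X\log X+|r|^3\big).
\]
In particular, \eqref{GG} holds, even with $\theta=0$.
\end{theorem}

For $r=O(X^{1/3})$ the divisor bound shows that this error term is $O_\ve(X^{1+\ve})$. The term $|r|^3$ comes from a trivial estimate. Although \eqref{GG} does not require it, we also show how to improve that estimate.

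\begin{theorem}\label{uniform}
Theorem \ref{main} remains true with $\sigma(|r|)$ in place of $|r|^3$.
\end{theorem}

We have $\Sr(X)=0$ unless $|r|\le 2X^2$, and in that range $\sigma(|r|)\ll |r|\log X$. So Theorem \ref{uniform} recovers both bounds in \eqref{known}.

\begin{remark}
We claim nothing new for $r=1$. Modular matrices were counted by maximum norm by Krieg \cite{Kr}, whose paper we have not been able to consult. The exact formula $\mathcal S_1(X)=32\sum_{n\le X}\phi(n)-12$ for $X\ge1$ is recorded by Howroyd in \cite{OEIS}. Proposition \ref{shell} below extends the resulting identity $\mathcal S_1(n)-\mathcal S_1(n-1)=32\phi(n)$, $n\ge2$, to every non-zero determinant.
\end{remark}

\begin{remark}
When $|r|\asymp X^2$ the main term changes; see \cite{CM2}. We do not consider that problem, nor the weighted sums that are also studied in \cite{GG}.
\end{remark}

\subsection{Sketch of the proofs}
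As in the earlier works, we read $ad-bc=r$ as the congruence $bc\equiv -r \pmod a$. The idea of using a symmetry to make the bound on $d$ nearly redundant is that of \cite{CM} and \cite{DHP}. Those papers order \emph{two} entries, say $|b|\le|a|$. Then $c$ still runs over $[-X,X]$, which is not a union of complete residue systems modulo $a$. Both proofs therefore split the count according to two greatest common divisors, estimate the number of integers in an interval that are coprime to a modulus, and sum the resulting errors. Both also estimate the cost of dropping the bound on $d$.

We take the modulus to be the largest of \emph{all four} entries. Once it exceeds $|r|$, there are no ties, the bound on $d$ holds automatically, and $b$ and $c$ both run over complete residue systems. The count for each such modulus is then exact, so the estimates just listed are not needed. What remains is a sum of values of Euler's function.

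The proof of Theorem \ref{main} is complete at the end of \S\ref{height}. Theorem \ref{uniform} is proved in \S\ref{last}, by bounding the number of matrices for which the exact count fails.

\subsection{Notations and conventions}
We write $\tau$, $\sigma$ and $\phi$ for the number of divisors, the sum of divisors and Euler's function. The letters $n$ and $g$ denote positive integers. Implied constants in Theorems \ref{main} and \ref{uniform} are absolute; in \eqref{GG} they may depend on $\ve$ and on the constant in $r=O(X^{1/3})$. All matrices $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ have integer entries, and the \emph{height} of $\gamma$ is $\max(|a|,|b|,|c|,|d|)$.

\section{Preliminaries}

We quote one classical result.

\begin{lemma}\label{mertens}(\textbf{Mertens' estimate})
For every real $Y>0$,
\[
\Phi(Y):=\sum_{n\le Y}\phi(n)=\frac{Y^2}{2\zeta(2)}+O\big(Y\log(Y+2)\big).
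\]
\end{lemma}
\begin{proof}
For $Y\ge2$ see \cite[Thm.~3.7]{Ap}. For $Y<2$, both $\Phi(Y)$ and $Y^2$ are $O(Y)$.
\end{proof}

\section{Initial reduction and the main steps of the proof}

Fix $r\neq0$. Let $N(n)$ be the number of matrices of determinant $r$ and height exactly $n$, so that $\Sr(X)=\sum_{n\le X}N(n)$. We compare $N(n)$ with
\[
\rho(n)=\#\{(b,c)\in(\Z/n\Z)^2: bc\equiv -r \pmod n\}.
\]

\begin{proposition}\label{MT}
For $X\ge2$,
\[
\sum_{n\le X}\rho(n)=\frac{1}{2\zeta(2)}\frac{\sigma(|r|)}{|r|}X^2+O\big(\tau(|r|)X\log X\big).
\]
\end{proposition}

\begin{proposition}\label{shell}
If $n>|r|$, then $N(n)=32\rho(n)$.
\end{proposition}

\subsection{Proof of Theorem \ref{main}}
A matrix of height $n$ has an entry equal to $\pm n$. That entry, the two entries adjacent to it and the determinant together determine the fourth entry. Hence $N(n)\le 8(2n+1)^2$, and clearly $\rho(n)\le n^2$. Using these bounds for $n\le|r|$ and Proposition \ref{shell} for $n>|r|$, we get
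\[
\Sr(X)=32\sum_{n\le X}\rho(n)+O(|r|^3).
\]
Proposition \ref{MT} now gives the asymptotic formula. If $r=O(X^{1/3})$, then $\tau(|r|)\le|r|$ shows that the error term is $O(X^{4/3}\log X)$, and \eqref{GG} follows. \qed

\section{The main term and the proof of Proposition \ref{MT}}

For each $g\mid n$ there are $\phi(n/g)$ classes $b$ modulo $n$ with $\gcd(b,n)=g$. For each of them, the congruence $bc\equiv-r\pmod n$ has $g$ solutions $c$ if $g\mid r$, and none otherwise. Therefore
\begin{equation}\label{rho}
\sum_{n\le Y}\rho(n)=\sum_{n\le Y}\ \sum_{g\mid n,\ g\mid r}g\,\phi(n/g)=\sum_{g\mid r}g\,\Phi(Y/g)\qquad(Y>0).
\end{equation}
By Lemma \ref{mertens}, $g\,\Phi(X/g)=X^2/(2\zeta(2)g)+O(X\log X)$. Summing over $g\mid r$ and using $\sum_{g\mid r}1/g=\sigma(|r|)/|r|$ proves the proposition. \qed

\section{Matrices of given height and the proof of Proposition \ref{shell}}\label{height}

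The eight maps that send $\gamma$ to
\begin{equation}\label{sym}
\pm\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad
\pm\begin{pmatrix}b&-a\\d&-c\end{pmatrix},\qquad
\pm\begin{pmatrix}c&d\\-a&-b\end{pmatrix},\qquad
\pm\begin{pmatrix}d&c\\b&a\end{pmatrix}
\end{equation}
permute the entries up to sign and preserve the determinant. They bring $\pm a,\pm b,\pm c,\pm d$ to the top left corner. So, among the matrices of determinant $r$ and height $n$, each of the eight conditions $a=n,\ a=-n,\ \dots,\ d=-n$ is satisfied by the same number of matrices. Call this number $A(n)$.

Now let $n>|r|$, and suppose that $nd-bc=r$ with $|b|,|c|\le n$. Since $n\nmid r$, neither $b$ nor $c$ is divisible by $n$. Hence
\[
0<|b|,|c|\le n-1\qquad\text{and}\qquad n|d|\le (n-1)^2+|r|<n^2,
\]
so that $|b|,|c|,|d|<n$. This has two consequences.

First, if a matrix counted by $N(n)$ has $a=n$, then none of its other entries is $\pm n$. By \eqref{sym}, the eight conditions are mutually exclusive, and so $N(n)=8A(n)$.

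Second, the requirement $|d|\le n$ is automatic. Thus $A(n)$ is the number of pairs of integers $b,c\in[-n,n]$ with $bc\equiv-r\pmod n$. In every solution of this congruence the classes of $b$ and $c$ are non-zero, and a non-zero class has exactly two representatives in $[-n,n]$. So $A(n)=4\rho(n)$, and $N(n)=32\rho(n)$. \qed

\section{The error term for large $r$ and the proof of Theorem \ref{uniform}}\label{last}

Interchanging the rows shows that $\Sr(X)=\mathcal S_{-r}(X)$, so we may assume $r>0$. For any $n\ge1$, let $B(n)$ be the number of matrices of determinant $r$ with $a=n$ and $|b|,|c|\le n$. Call such a matrix \emph{exceptional} if $\max(|b|,|c|,|d|)\ge n$, and let $E(n)$ be the number of exceptional ones. Then
\[
8\big(B(n)-E(n)\big)\le N(n)\le 8B(n)\qquad\text{and}\qquad B(n)-E(n)\le4\rho(n)\le B(n).
\]
The first pair of inequalities follows from \eqref{sym}. The second holds because every class modulo $n$ has at most two representatives in $(-n,n)$ and at least two in $[-n,n]$. Hence $|N(n)-32\rho(n)|\le 8E(n)$, and by Proposition \ref{MT} it suffices to prove that
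\begin{equation}\label{exc}
\sum_{n\ge1}E(n)\le24\,\sigma(r).
\end{equation}
From \eqref{rho} and $\Phi(Y)\le Y^2$ we have
\begin{equation}\label{upper}
\sum_{n\le Y}\rho(n)\le\frac{\sigma(r)}{r}Y^2\qquad(Y>0).
\end{equation}
We divide the exceptional matrices into three classes.

\medskip\noindent\textbf{Case I:} $|b|=n$ or $|c|=n$. Then $n\mid r$, and for each such $n$ there are at most $4(2n+1)\le12n$ pairs $(b,c)$. This case contributes at most $12\sigma(r)$.

\medskip\noindent\textbf{Case II:} $|b|,|c|<n\le|d|$ and $n\le\sqrt r$. For each $n$ there are at most $4\rho(n)$ pairs $(b,c)$. By \eqref{upper}, this case contributes at most $4\sigma(r)$.

\medskip\noindent\textbf{Case III:} $|b|,|c|<n\le|d|$ and $n>\sqrt r$. As $nd=r+bc>-n^2$, we must have $d\ge n$, and then $bc=nd-r>0$. At the cost of a factor $2$ we may assume $b,c>0$. Put
\[
x=n-b,\qquad y=n-c,\qquad s=n+d-b-c.
\]
Then $1\le x,y<n$, $s\ge x+y$ and $ns-xy=r$. Since $xy<n\min(x,y)\le ns/2$, we get $ns<2r$, and so $s<2\sqrt r$. For a given $s$ there are at most $\rho(s)$ pairs $(x,y)$, because $1\le x,y<s$ and $xy\equiv-r\pmod s$. The triple $(s,x,y)$ determines $n=(r+xy)/s$, and hence the matrix. By \eqref{upper}, this case contributes at most $2\sum_{s\le2\sqrt r}\rho(s)\le8\sigma(r)$.

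\medskip
Adding the three contributions gives \eqref{exc} and proves Theorem \ref{uniform}. \qed

\begin{remark}
The matrices with $b,c>0$ in Case III satisfy $\min(a,d)>\max(b,c)$. Bacher \cite{Ba} enumerated exactly the non-negative matrices of given determinant with this property. The upper bound proved above is all that we need.
\end{remark}

\begin{thebibliography}{OEIS}

\bibitem[Af]{Af} M. Afifurrahman, \emph{A uniform formula on the number of integer matrices with given determinant and height}, J. Number Theory \textbf{281} (2026), 741--770.

\bibitem[Ap]{Ap} T. M. Apostol, \emph{Introduction to analytic number theory}, Springer, New York, 1976.

\bibitem[Ba]{Ba} R. Bacher, \emph{Euclid meets Popeye: the Euclidean algorithm for $2\times2$ matrices}, C. R. Math. Acad. Sci. Paris \textbf{361} (2023).

\bibitem[CM1]{CM} J. Chapman and A. Mudgal, \emph{Counting $2\times2$ integer matrices with a given determinant}, arXiv:2509.20259.

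\bibitem[CM2]{CM2} J. Chapman and A. Mudgal, \emph{Counting solutions to the quadratic determinant equation}, arXiv:2605.15434.

\bibitem[DHP]{DHP} K. Dhanda, A. Haynes and S. Prasala, \emph{Counting $2\times2$ matrices with fixed determinant and bounded coefficients}, Math. Proc. Cambridge Philos. Soc. \textbf{181} (2026), 743--750; arXiv:2509.16890.

\bibitem[DRS]{DRS} W. Duke, Z. Rudnick and P. Sarnak, \emph{Density of integer points on affine homogeneous varieties}, Duke Math. J. \textbf{71} (1993), 143--179.

\bibitem[GG]{GG} S. Ganguly and R. Guria, \emph{Lattice points on determinant surfaces and the spectrum of the automorphic Laplacian}, arXiv:2410.04637.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, Providence, RI, 2004.

\bibitem[Kr]{Kr} A. Krieg, \emph{Counting modular matrices with specified maximum norm}, Linear Algebra Appl. \textbf{196} (1994), 273--278.

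\bibitem[OEIS]{OEIS} \emph{The On-Line Encyclopedia of Integer Sequences}, entry A209982 (C. Kimberling, 2012; formula by A. Howroyd, 2020), \url{https://oeis.org/A209982}.

\end{thebibliography}
\end{document}
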